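\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipo}{\operatorname{Lip}_1(X,m)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of Bate's projection theorem for complete metric spaces: a typical bounded 1-Lipschitz function into $\R^m$ sends a purely $n$-unrectifiable set of finite $\Hn$ measure to a null set and, when $m\geq n$, sends an $n$-rectifiable set of positive measure to a set of positive measure.
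No lower density hypothesis is needed.

The proof uses neither Alberti representations nor any rectifiability criterion based on them.
The perturbations are built from Lipschitz vector fields on $\R^n$, supplied by the classical weak type $(1,1)$ inequality, and two averaging arguments.
\end{abstract}

\title[A short proof of the metric projection theorem]{Typical Lipschitz images of purely unrectifiable metric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An $\Hn$ measurable subset of a metric space is \emph{$n$-rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover $\Hn$ almost all of it.
It is \emph{purely $n$-unrectifiable} if it meets each $n$-rectifiable set in an $\Hn$ null set.
In Euclidean space, the Besicovitch--Federer theorem \cite{mattila} recognises the purely unrectifiable sets of finite measure as those for which almost all orthogonal projections onto $n$-planes are null.

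Linear maps cannot play this role in an infinite dimensional Banach space \cite{bcw}.
Bate \cite{bate} discovered that Lipschitz maps can, in any complete metric space $X$, if ``almost all'' is read in the sense of Baire category.
Write $\Lipo$ for the complete metric space of bounded 1-Lipschitz functions $X\to\R^m$ with the supremum distance.
A subset is \emph{residual} if it contains the intersection of countably many dense open sets.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space and let $n,m\geq 1$ be integers.
\begin{enumerate}
\item\label{i:unrect} If $S\subset X$ is purely $n$-unrectifiable and $\Hn(S)<\infty$, then
\[\{f\in\Lipo : \Hn(f(S))=0\}\]
is residual in $\Lipo$.
\item\label{i:rect} If $E\subset X$ is $n$-rectifiable, $\Hn(E)>0$ and $m\geq n$, then
\[\{f\in\Lipo : \Hn(f(E))>0\}\]
is open and dense, and hence residual, in $\Lipo$.
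\end{enumerate}
\end{theorem}

The condition $m\geq n$ in \eqref{i:rect} is clearly necessary.
Theorem \ref{thm:main} is \cite[Theorem 1.1]{bate}, except that there $S$ is also assumed to have positive lower density almost everywhere.
Bate and Weigt \cite{bw} later removed that assumption.

The existing proof of \eqref{i:unrect} passes through the curve fragments contained in $S$.
The theory of Alberti representations \cite{structure} splits $S$ into pieces with $n$ independent representations and a piece with an $(n-1)$-dimensional weak tangent field.
The theorem of Bate and Li \cite{bl}, together with \cite{bw} if no density is assumed, shows that the former are rectifiable and therefore null.
On the latter, a perturbation is defined by minimising a functional over curves in an ambient Banach space.
The recent refinement by Tak\'a\v{c} \cite{takac} rests on the same construction.

We need none of these steps.
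Instead we show directly that, for any Lipschitz $\phi\colon X\to\R^n$, some linear combination of the coordinates of $\phi$ can be made almost constant at small scales on a piece of $S$.
The starting point is a sum of the form
\begin{equation}\label{eq:intro}
x\mapsto\sum_i\chi_i(x)\,\psi_i(\phi(x)).
\end{equation}
Here the $\psi_i$ are 1-Lipschitz vector fields supported in small disjoint balls of $\R^n$, and $\chi_i\colon X\to[0,1]$ varies slowly at the scale of the $i$th ball.
Such a sum is uniformly small, but we arrange that $\sum_i\chi_i\cdot(\Div\psi_i)\circ\phi$ has a definite positive integral over $S$.
This is possible if the measures weighted by $\chi_i$ push forward to measures that are far from uniform in the corresponding balls.
When $\phi(S)$ is null, $\chi_i=1$ will do.
Otherwise $\phi|_S$ has a continuous right inverse on a set of positive Lebesgue measure.
Pure unrectifiability prevents this inverse from being Lipschitz, and that provides the $\chi_i$.
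All of the density and covering arguments in this step take place in $\R^n$, which is why the density of $S$ never appears.

We then average twice.
Mazur's lemma converts the integral inequality into pointwise information on a piece of $S$.
An average over widely separated scales then removes any loss in the Lipschitz constant.
For \eqref{i:rect}, we observe that the integral of a Jacobian is a continuous, non-zero polynomial on $\Lipo$.

Several ingredients have precedents.
The use of a weak type estimate in Section \ref{s:div} comes from De Philippis and Rindler \cite{dpr}.
Lemma \ref{lem:cz} is a variant of the quantitative form of their argument in \cite{bw}, where measures are also multiplied by Lipschitz cutoffs before being pushed forward.
Small Lipschitz fields with large divergence on a singular measure are constructed, by other means, by De Masi and Marchese \cite{dmm}; see also \cite{abm}.
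Lemma \ref{lem:cutoff} adapts the usual proof that approximately Lipschitz maps split into Lipschitz pieces \cite[3.1.8]{federer}.
Mazur's lemma is a standard tool for relaxing Lipschitz constants \cite{cheeger}, and sums over separated scales are familiar from \cite{structure} and \cite[Chapter 4]{weaver}.
The form of the conclusion of Lemma \ref{lem:average}, and the outline of Section \ref{s:unrect}, are taken from \cite{bate}.
The functional in Section \ref{s:rect} is a metric current in the sense of Ambrosio and Kirchheim \cite{ak}; finer results on typical images of rectifiable sets are in \cite{bt}.
The contribution here is the direct passage, through \eqref{eq:intro}, from pure unrectifiability to the perturbation.

The paper is arranged as follows.
Section \ref{s:div} finds the fields $\psi_i$ and Section \ref{s:cutoff} the cutoffs $\chi_i$.
Section \ref{s:flat} contains the two averaging arguments.
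The two halves of Theorem \ref{thm:main} are proved in Sections \ref{s:unrect} and \ref{s:rect}.

\subsection{Notation and quoted results}
We fix a complete metric space $(X,d)$ and integers $n,m\geq1$.
Balls $B(z,r)$ are open, $|\cdot|$ is the Euclidean norm of a vector or matrix, and $\Lip f$ is the Lipschitz constant of $f$.
The letter $C$ denotes positive constants that depend only on $n$ and $m$.
Lebesgue measure is $\Ln$, and $\phi_\#\mu$ is the pushforward of a measure $\mu$.

The Hausdorff content $\Hn_\infty(Z)$ is the infimum of $\sum_i(\diam U_i)^n$ over all countable covers of $Z$; open covers give the same value.
The Hausdorff measure $\Hn$ is obtained by letting the permitted diameter tend to zero.
Thus $\Hn_\infty\leq\Hn$, and the two have the same null sets.
A set of finite $\Hn$ measure is separable.
Since $X$ is complete, a measurable set of finite $\Hn$ measure is therefore the union of a null set and countably many compact sets.

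Besides basic measure theory and functional analysis, McShane's extension theorem, Rademacher's theorem and the Euclidean area formula, we use three classical results.
Only the first is needed for Theorem \ref{thm:main} \eqref{i:unrect}.
\begin{itemize}
\item[(A)] \emph{The Calder\'on--Zygmund inequality} (\cite[Theorem 5.2.7]{grafakos} for the multiplier $\xi_i\xi_j/|\xi|^2$).
For $U\in C_c^\infty(\R^n)$, $t>0$ and $1\leq i,j\leq n$,
\[t\,\Ln(\{|\partial_i\partial_jU|>t\})\leq C\|\Delta U\|_{L^1}.\]
\item[(B)] \emph{Kirchheim's lemma} (\cite{kirchheim}; see \cite[Lemma 4.1]{ak}).
Up to a null set, an $n$-rectifiable $E\subset X$ is a countable union of sets $u(A)$, where $A\subset\R^n$ is compact and $u\colon A\to E$ is biLipschitz onto its image.
\item[(C)] \emph{Weak continuity of the Jacobian} (\cite[Theorem 2.16]{afp}).
If $w_k\colon\R^n\to\R^n$ have uniformly bounded Lipschitz constants and converge uniformly to $w$, then $\int_A\det Dw_k\to\int_A\det Dw$ for every compact $A\subset\R^n$.
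\end{itemize}

\section{The divergence of Lipschitz vector fields}\label{s:div}

For a finite Borel measure $\nu$ on $\R^n$ and a ball $B$, define
\[N(\nu,B)=\sup\left\{\int\Div\psi\,d\nu : \psi\in C_c^\infty(B;\R^n),\ |D\psi|\leq1\right\}.\]
This vanishes if $\nu$ is a multiple of $\Ln$ in $B$.
We need a quantitative converse.

Fix a smooth radial $\omega\geq0$, supported in $B(0,1)$, that has integral 1 and is bounded below by a positive constant on $B(0,1/2)$.
Set $\omega_r(y)=r^{-n}\omega(y/r)$.

\begin{lemma}\label{lem:cz}
Let $v$ be the density of the absolutely continuous part of $\nu$.
For all $z\in\R^n$ and $r,t>0$,
\[t\,\Ln(\{y\in B(z,r) : |v(y)-\omega_r*\nu(z)|>t\})\leq C N(\nu,B(z,2r)).\]
\end{lemma}

\begin{proof}
Replacing $\nu$ by $r^{-n}$ times its pushforward under $y\mapsto(y-z)/r$ divides both sides by $r^n$.
So assume that $z=0$ and $r=1$, and write $N=N(\nu,B(0,2))$.
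The linear functional $D\psi\mapsto\int\Div\psi\,d\nu$ has norm $N$ with respect to the supremum norm.
By the Hahn--Banach and Riesz theorems, there are signed measures $\sigma_{ij}$ on $B(0,2)$, each of total variation at most $N$, such that
\begin{equation}\label{eq:sigma}
\int\Div\psi\,d\nu=\sum_{i,j}\int\partial_j\psi_i\,d\sigma_{ij}\quad\text{for all }\psi\in C_c^\infty(B(0,2);\R^n).
\end{equation}

Let $y\in B(0,1)$.
Taking $\psi$ to be $\omega(y-\cdot)$ times a unit vector shows that $|\nabla(\omega*\nu)(y)|\leq CN$.
Hence
\begin{equation}\label{eq:smooth-part}
|\omega*\nu(y)-\omega*\nu(0)|\leq CN.
\end{equation}
Next, for $0<s<1$, let $w_s$ be the Newtonian potential of $\omega_s-\omega$, so that $w_s$ is smooth and $\Delta w_s=\omega_s-\omega$.
Since $\omega_s$ and $\omega$ are radial with equal integrals, the mean value property shows that $w_s$ vanishes outside $B(0,1)$.
We may therefore take $\psi$ in \eqref{eq:sigma} to be the gradient of $w_s(y-\cdot)$, which gives
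\begin{equation}\label{eq:rough-part}
\omega_s*\nu(y)-\omega*\nu(y)=\sum_{i,j}\partial_i\partial_j(w_s*\sigma_{ij})(y).
\end{equation}
Each $w_s*\sigma_{ij}$ belongs to $C_c^\infty(\R^n)$, and its Laplacian $(\omega_s-\omega)*\sigma_{ij}$ has $L^1$ norm at most $2N$.
Applying (A) to \eqref{eq:rough-part} and using \eqref{eq:smooth-part}, we obtain
\[t\,\Ln(\{y\in B(0,1) : |\omega_s*\nu(y)-\omega*\nu(0)|>t\})\leq CN.\]
As $s\to0$, $\omega_s*\nu\to v$ Lebesgue almost everywhere, and Fatou's lemma finishes the proof.
\end{proof}

The lemma will be applied in two situations.

\begin{corollary}\label{cor:cz}
Let $z\in\R^n$ and $r,\theta>0$.
\begin{enumerate}
\item\label{i:singular} If $\nu$ is singular with respect to $\Ln$, then $\nu(B(z,r/2))\leq CN(\nu,B(z,2r))$.
\item\label{i:two-values} If $v$ takes each of the values $0$ and $1$ on a subset of $B(z,r)$ of measure at least $\theta\Ln(B(z,r))$, then $\theta\Ln(B(z,2r))\leq CN(\nu,B(z,2r))$.
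\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{i:singular}, $v=0$ and $\nu(B(z,r/2))\leq Cr^n\omega_r*\nu(z)$.
If the right hand side is not zero, take $t=\omega_r*\nu(z)/2$.
In \eqref{i:two-values}, one of $0$ and $1$ differs from $\omega_r*\nu(z)$ by at least $1/2$, so take $t=1/3$.
\end{proof}

\section{Cutoff functions on purely unrectifiable sets}\label{s:cutoff}

We first show that a map which is nowhere Lipschitz separates two large parts of a small ball by much more than the radius of the ball.
For this section set $\theta=2^{-n-2}$.

\begin{lemma}\label{lem:cutoff}
Let $A\subset\R^n$ be compact and $u\colon A\to X$ continuous.
Suppose that $u$ is not Lipschitz on any compact subset of $A$ of positive measure.
Then for almost every $z\in A$ and every $\delta>0$ there exist $0<r<\delta$ and a $\delta/r$-Lipschitz $\chi\colon X\to[0,1]$ with the following property.
The function $v$ equal to $\chi\circ u$ on $A$, and to $0$ elsewhere, takes each of the values $0$ and $1$ on a subset of $B(z,r)$ of measure at least $\theta\Ln(B(z,r))$.
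\end{lemma}

\begin{proof}
For $z\in A$, $r>0$ and $t\geq0$ let
\[Y(z,r,t)=\{y\in A\cap B(z,r) : d(u(y),u(z))\leq t\}.\]
Let $q(z,r)$ be the least $t$ for which $\Ln(Y(z,r,t))\geq(1-\theta)\Ln(B(z,r))$, or $\infty$ if there is none.

We claim that, for each $l\in\N$, the set
\[A_l=\{z\in A : q(z,r)\leq lr\text{ for all }0<r\leq1/l\}\]
is null.
Let $z,z'\in A_l$ with $0<r:=2|z-z'|\leq1/l$.
The ball $B(z,r/2)$ lies in both $B(z,r)$ and $B(z',r)$.
Since $2\theta<2^{-n}$, it contains a point of $Y(z,r,lr)\cap Y(z',r,lr)$.
Therefore
\[d(u(z),u(z'))\leq2lr=4l|z-z'|.\]
Being bounded and continuous, $u$ is then Lipschitz on the closure of $A_l$, and the claim follows.

Now let $z$ be a density point of $A$ that lies in no $A_l$, and let $\delta>0$.
By the continuity of $u$, $q(z,r)\to0$ as $r\to0$.
If we had $q(z,r)\leq q(z,r/2)+r/\delta$ for all small $r$, then summing over $r,r/2,r/4,\ldots$ would give $q(z,r)\leq2r/\delta$ for all small $r$.
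This would place $z$ in some $A_l$.
Hence there is $0<r<\delta$ for which $t:=q(z,r/2)$ is finite and
\[q(z,r)>t+r/\delta.\]
Let $\chi(x)$ be $1-(\delta/r)(d(x,u(z))-t)$, truncated to $[0,1]$.
Then $v=1$ on $Y(z,r/2,t)$, which occupies a proportion at least $(1-\theta)2^{-n}\geq\theta$ of $B(z,r)$.
Also $v=0$ on $B(z,r)\setminus Y(z,r,t+r/\delta)$, which occupies a proportion greater than $\theta$.
\end{proof}

The next proposition is the only place where we appeal to the definition of pure unrectifiability.

\begin{proposition}\label{prop:balls}
Let $E\subset X$ be compact and purely $n$-unrectifiable with $0<\Hn(E)<\infty$, and let $\phi\colon X\to\R^n$ be Lipschitz.
There exist a finite Borel measure $\mu\ll\Hn$ on $E$ and $\kappa>0$ such that the following holds.
For every $\delta>0$ there are finitely many disjoint balls $B_i=B(z_i,2r_i)\subset\R^n$ with $r_i<\delta$, and $\delta/r_i$-Lipschitz functions $\chi_i\colon X\to[0,1]$, such that
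\[\sum_iN(\phi_\#(\chi_i\mu),B_i)>\kappa.\]
\end{proposition}

\begin{proof}
First suppose that $\Ln(\phi(E))=0$.
Let $\mu$ be the restriction of $\Hn$ to $E$, so that $\nu=\phi_\#\mu$ is singular.
Set $r=\delta/2$ and let $Z$ be a maximal $r/2$-separated subset of $\phi(E)$.
The finitely many balls $B(z,r/2)$, $z\in Z$, cover $\phi(E)$.
Each $B(z,2r)$ meets at most $C$ others, so $Z$ splits into at most $C$ classes within which these larger balls are disjoint.
One class $\{z_i\}$ satisfies $\sum_i\nu(B(z_i,r/2))\geq\Hn(E)/C$.
Taking $r_i=r$ and $\chi_i=1$, Corollary \ref{cor:cz} \eqref{i:singular} gives the result.

Now suppose that $\Ln(\phi(E))>0$.
There is a Borel $u\colon\phi(E)\to E$ with $\phi(u(y))=y$.
Indeed, $E$ is the image of the Cantor set under a continuous map $g$, and we may set $u(y)=g(\min(\phi\circ g)^{-1}(y))$, the minimum being lower semicontinuous in $y$.
By Lusin's theorem, $u$ is continuous on a compact $A$ with $\Ln(A)>0$.
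Let $\mu=u_\#(\Ln|_A)$.

If $A'\subset A$ and $\Hn(u(A'))=0$, then $A'=\phi(u(A'))$ is Lebesgue null.
This shows that $\mu\ll\Hn$.
It also shows that $u$ satisfies the hypothesis of Lemma \ref{lem:cutoff}: if $u$ is Lipschitz on a compact $A'\subset A$, then $u(A')$ is a rectifiable subset of $E$, and so is null.

Given $\delta>0$, that lemma provides $r_z$ and $\chi_z$ for almost every $z\in A$.
The density of $\phi_\#(\chi_z\mu)$ is exactly the function $v$ in the lemma, so by Corollary \ref{cor:cz} \eqref{i:two-values},
\[\Ln(B(z,2r_z))\leq CN(\phi_\#(\chi_z\mu),B(z,2r_z)).\]
These balls cover almost all of $A$, so finitely many of them have a union of measure at least $\Ln(A)/2$.
By Vitali's covering lemma, a disjoint subfamily has total measure at least $3^{-n}\Ln(A)/2$.
Summing over this subfamily proves the proposition.
\end{proof}

\section{Flattening real valued functions}\label{s:flat}

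\begin{definition}
Let $E\subset X$ and $\eps>0$.
A function $g\colon X\to\R$ is \emph{$\eps$-flat on $E$} if there is a $\rho>0$, called a \emph{scale} for $g$, such that
\[|g(x)-g(y)|\leq\eps d(x,y)\quad\text{for all }x,y\in E\text{ with }d(x,y)<\rho.\]
A function $f\colon X\to\R$ is \emph{$\eps$-flattenable on $E$} if it is the uniform limit of a sequence of functions that are $\eps$-flat on $E$ and have uniformly bounded Lipschitz constants on $X$.
\end{definition}

Both properties pass to subsets of $E$.
The first averaging argument produces a flattenable function.

\begin{proposition}\label{prop:direction}
Let $E\subset X$ be compact and purely $n$-unrectifiable with $0<\Hn(E)<\infty$, let $\phi\colon X\to\R^n$ be 1-Lipschitz and let $\eps>0$.
There exist a compact $E'\subset E$ with $\Hn(E')>0$ and a unit vector $e\in\R^n$ such that $e\cdot\phi$ is $\eps$-flattenable on $E'$.
\end{proposition}

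\begin{proof}
Let $\mu$ and $\kappa$ be given by Proposition \ref{prop:balls}.
For $k\geq1$ take the balls $B_i$ and functions $\chi_i$ corresponding to $\delta=1/(2k)$.
Choose $\psi_i\in C_c^\infty(B_i;\R^n)$ with $|D\psi_i|\leq1$ and
\[\sum_i\int\chi_i\cdot(\Div\psi_i)\circ\phi\,d\mu>\kappa.\]
Define $H_k\colon\R^n\times X\to\R^n$ by
\[H_k(p,x)=\sum_i\chi_i(x)\psi_i(p).\]
The $\psi_i$ have disjoint supports and $|\psi_i|\leq2r_i$.
Consequently:
\begin{enumerate}
\item\label{i:small} $|H_k|\leq1/k$, and $H_k(p,\cdot)$ is $1/k$-Lipschitz for each $p$;
\item\label{i:smooth} $H_k$ is smooth in $p$, with $|D_pH_k|\leq1$ and $\Lambda_k:=\sup|D_p^2H_k|<\infty$;
\item\label{i:trace} $M_k(x):=D_pH_k(\phi(x),x)$ is continuous and $\int\tr M_k\,d\mu\geq\kappa$.
\end{enumerate}
These properties persist if $H_k$ is replaced by a finite convex combination of $H_k,H_{k+1},\ldots$.
The $M_k$ are bounded in $L^2(\mu)$.
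By weak compactness and Mazur's lemma, we may therefore assume that they converge in $L^2(\mu)$ to some $M$.
After passing to a subsequence, they also converge $\mu$ almost everywhere.

By \eqref{i:trace}, some row $a$ of $M$ is not almost everywhere zero.
Let $a_k$ be the same row of $M_k$ and choose $b\neq0$ in the support of $a_\#\mu$.
The set where $|a-b|<\eps|b|/2$ has positive $\mu$ measure, and almost all of it is covered by the compact sets
\[E_l=\{x\in E : |a_k(x)-b|\leq\eps|b|/2\text{ for all }k\geq l\}.\]
Let $E'$ be an $E_l$ with positive $\mu$ measure.
Since $\mu\ll\Hn$, we have $\Hn(E')>0$.

Let $h_k(x)$ be the component of $H_k(\phi(x),x)$ corresponding to the chosen row.
By \eqref{i:small} and \eqref{i:smooth}, $h_k$ is 2-Lipschitz and $|h_k|\leq1/k$.
Passing from $(\phi(y),y)$ to $(\phi(y),x)$ and then to $(\phi(x),x)$, we also see that
\[|h_k(y)-h_k(x)-a_k(x)\cdot(\phi(y)-\phi(x))|\leq\frac{d(x,y)}{k}+\Lambda_kd(x,y)^2.\]
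Set $e=b/|b|$ and $g_k=e\cdot\phi-h_k/|b|$.
The $g_k$ are $(1+2/|b|)$-Lipschitz and converge uniformly to $e\cdot\phi$.
For $k\geq l$ and $x,y\in E'$,
\[|g_k(y)-g_k(x)|\leq\left(\frac\eps2+\frac1{k|b|}+\frac{\Lambda_kd(x,y)}{|b|}\right)d(x,y).\]
Thus $g_k$ is $\eps$-flat on $E'$ for all large $k$.
\end{proof}

We have no control over $|b|$, so these approximations may have a very large Lipschitz constant.
However, each of them can be badly behaved on $E'$ only within a bounded range of scales.
The second averaging argument exploits this.

\begin{lemma}\label{lem:average}
Suppose that $f\colon X\to\R$ is $\eps$-flattenable on $E\subset X$.
For every $\eta>0$ there is a $g\colon X\to\R$, $\eps$-flat on $E$, such that $|g-f|\leq\eta$ and
\begin{equation}\label{eq:sharp}
|g(x)-g(y)|\leq|f(x)-f(y)|+2\eps d(x,y)\quad\text{for all }x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $L>0$ bound the Lipschitz constants of the approximating sequence, fix an integer $J\geq L/\eps$ and set $\rho_0=\eta/\eps$.
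For $j=1,\ldots,J$ in turn, choose a member $g_j$ of the sequence with $|g_j-f|\leq\eps\rho_{j-1}/2$, and then a scale $\rho_j<\rho_{j-1}$ for $g_j$.

Let $x,y\in E$.
The inequality
\[|g_j(x)-g_j(y)|\leq|f(x)-f(y)|+\eps d(x,y)\]
holds if $d(x,y)<\rho_j$, by flatness, and if $d(x,y)\geq\rho_{j-1}$, by the bound on $|g_j-f|$.
So it fails for at most one $j$, and for that $j$ the left hand side is at most $Ld(x,y)\leq J\eps d(x,y)$.
Hence $\bar g=(g_1+\dots+g_J)/J$ satisfies \eqref{eq:sharp} for $x,y\in E$.
Moreover, $\bar g$ is $\eps$-flat on $E$ with scale $\rho_J$, and $|\bar g-f|\leq\eta$.

The right hand side of \eqref{eq:sharp} is a metric on $X$, for which both $f$ and $\bar g|_E$ are 1-Lipschitz.
Let $\tilde g$ be a McShane extension of $\bar g|_E$ for this metric.
Then $g=\max\{f-\eta,\min\{\tilde g,f+\eta\}\}$ satisfies \eqref{eq:sharp} on $X$, is within $\eta$ of $f$, and equals $\bar g$ on $E$.
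\end{proof}

\section{Typical images of purely unrectifiable sets}\label{s:unrect}

We now flatten all but $n-1$ coordinates of a vector valued function on a piece of the set.

\begin{lemma}\label{lem:piece}
Let $E\subset X$ be compact and purely $n$-unrectifiable with $0<\Hn(E)<\infty$.
Let $m\geq n$, $F\in\Lipo$ and $0<\eps<1$.
There is a compact $E'\subset E$ with $\Hn(E')>0$ such that, for every $\eta>0$, some $G\colon X\to\R^m$ satisfies
\[|G-F|\leq\eta,\qquad\Lip G\leq\Lip F+2\sqrt m\,\eps,\qquad\Hn_\infty(G(E'))\leq C\eps\Hn(E').\]
\end{lemma}

\begin{proof}
Set $k=m-n+1$.
Suppose that $0\leq i<k$ and that we have found orthonormal $e_1,\ldots,e_i\in\R^m$ and a compact subset of $E$ of positive measure on which $e_1\cdot F,\ldots,e_i\cdot F$ are $\eps$-flattenable.
Since $m-i\geq n$, there is an $n$-dimensional subspace $V$ orthogonal to $e_1,\ldots,e_i$.
Apply Proposition \ref{prop:direction} to this compact set, with $\phi$ the orthogonal projection of $F$ onto $V$.
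This gives a unit vector $e_{i+1}\in V$ and a smaller compact set of positive measure on which $e_{i+1}\cdot F$ is also $\eps$-flattenable.
Let $E'$ be the set reached after $k$ steps, and complete $e_1,\ldots,e_k$ to an orthonormal basis of $\R^m$.

Given $\eta>0$, obtain $g_i$ for $i\leq k$ from Lemma \ref{lem:average}, applied to $e_i\cdot F$ on $E'$ with $\eta/\sqrt m$ in place of $\eta$.
Define
\[G=\sum_{i\leq k}g_ie_i+\sum_{i>k}(e_i\cdot F)e_i.\]
Then $|G-F|\leq\eta$.
By \eqref{eq:sharp} and the triangle inequality in $\R^m$,
\[|G(x)-G(y)|\leq|F(x)-F(y)|+2\sqrt m\,\eps d(x,y).\]

Finally, let $\rho$ be a common scale for the $g_i$ and let $U\subset E'$ have diameter $s<\rho$.
Then $G(U)$ lies in a box with $n-1$ sides of length $s$ and $k$ sides of length $\eps s$.
This box is covered by at most $(2/\eps)^{n-1}$ cubes of side $\eps s$, so
\[\Hn_\infty(G(U))\leq(2/\eps)^{n-1}(\sqrt m\,\eps s)^n=C\eps s^n.\]
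Summing over covers of $E'$ by such sets, and taking the infimum, gives the last inequality.
\end{proof}

Because $\eta$ is chosen after $E'$, perturbations on different pieces can be joined at an arbitrarily small cost.

\begin{proposition}\label{prop:dense}
Let $K\subset X$ be compact and purely $n$-unrectifiable with $\Hn(K)<\infty$.
For every $\alpha>0$, the set
\[R(K,\alpha)=\{f\in\Lipo : \Hn_\infty(f(K))<\alpha\}\]
is open and dense in $\Lipo$.
\end{proposition}

\begin{proof}
An open cover of the compact set $f(K)$ also covers $g(K)$ for all $g$ close to $f$, so $R(K,\alpha)$ is open.
If $m<n$ or $\Hn(K)=0$ it is the whole space, and so we exclude these cases.

Any $f\in\Lipo$ is bounded, and hence is the uniform limit of $tf$ as $t\uparrow1$.
It therefore suffices to approximate an $F\in\Lipo$ with $\Lip F<1$.
With $C$ as in Lemma \ref{lem:piece}, fix $0<\eps<1$ such that
\[L:=\Lip F+2\sqrt m\,\eps<1\quad\text{and}\quad C\eps\Hn(K)+\eps<\alpha.\]
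Consider a maximal disjoint family of compact sets $E'\subset K$ of positive measure that have the property in Lemma \ref{lem:piece}.
This family is countable.
It covers almost all of $K$, since otherwise the lemma could be applied to a compact subset of the remainder.
Choose members $E_1,\ldots,E_J$ with $\Hn(K\setminus\bigcup_jE_j)<\eps$.

Fix $s>0$ such that the $s$-neighbourhoods of the $E_j$ are disjoint, and set $\lambda_j(x)=\max\{0,1-d(x,E_j)/s\}$, so that $\sum_j\lambda_j\leq1$.
For $\eta>0$ let $G_j$ be the function given by Lemma \ref{lem:piece} for $E_j$, and define
\[G=F+\sum_j\lambda_j(G_j-F).\]
Then $|G-F|\leq\eta$ and $G=G_j$ on $E_j$.
For $x,y\in X$,
\begin{align*}
G(x)-G(y)={}&\Bigl(1-\sum_j\lambda_j(x)\Bigr)(F(x)-F(y))+\sum_j\lambda_j(x)(G_j(x)-G_j(y))\\
&+\sum_j(\lambda_j(x)-\lambda_j(y))(G_j(y)-F(y)).
\end{align*}
The first two terms form a convex combination of vectors of length at most $Ld(x,y)$.
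Thus $\Lip G\leq L+J\eta/s$, and $G\in\Lipo$ for all small $\eta$.
For such $\eta$,
\[\Hn_\infty(G(K))\leq\sum_j\Hn_\infty(G_j(E_j))+\Hn\Bigl(K\setminus\bigcup_jE_j\Bigr)\leq C\eps\Hn(K)+\eps<\alpha,\]
so that $G\in R(K,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{i:unrect}]
Write $S$ as the union of a null set and compact sets $K_i$, $i\in\N$.
By Proposition \ref{prop:dense}, the intersection of the sets $R(K_i,2^{-j})$ over all $i,j\in\N$ is residual.
Any $f$ in this intersection maps each $K_i$ to a null set.
Being Lipschitz, it does the same to the rest of $S$.
\end{proof}

\section{Typical images of rectifiable sets}\label{s:rect}

Assume that $m\geq n$.
Let $A\subset\R^n$ be compact with $\Ln(A)>0$, let $u\colon A\to X$ be biLipschitz onto its image, and let $\pi\colon\R^m\to\R^n$ be the projection onto $n$ of the coordinates.
For $f\in\Lipo$ define
\[T(f)=\int_A\det D(\pi\circ f\circ u)\,d\Ln.\]
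The derivative is that of any Lipschitz extension to $\R^n$; almost everywhere on $A$ it does not depend on the extension.

\begin{lemma}\label{lem:jacobian}
The set $\{T\neq0\}$ is open and dense in $\Lipo$, and each $f$ in it satisfies $\Hn(f(u(A)))>0$.
\end{lemma}

\begin{proof}
Extend each coordinate $w$ of $\pi\circ f\circ u$ by
\[y\mapsto\min_{z\in A}\,\bigl(w(z)+(\Lip u)|y-z|\bigr).\]
These extensions are $(\Lip u)$-Lipschitz and depend continuously on $f$ in the supremum norm.
By (C), $T$ is continuous, so $\{T\neq0\}$ is open.

Extend $u^{-1}$ to a bounded Lipschitz function $X\to\R^n$, place it in the coordinates retained by $\pi$, and multiply by a small $\beta>0$.
This gives $f_0\in\Lipo$ with $T(f_0)=\beta^n\Ln(A)\neq0$.
For any $f\in\Lipo$, the function $t\mapsto T((1-t)f+tf_0)$ is a polynomial on $[0,1]$ that does not vanish at $t=1$.
It is therefore non-zero for all small $t>0$, which proves density.

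Finally, if $T(f)\neq0$ then $\Ln(\pi(f(u(A))))>0$ by the area formula, and hence $\Hn(f(u(A)))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{i:rect}]
Let $R$ be the set of $f\in\Lipo$ with $\Hn(f(E))>0$.
Since $\Hn(E)>0$, one of the maps $u\colon A\to E$ in (B) has $\Ln(A)>0$.
By Lemma \ref{lem:jacobian}, $R$ contains a dense open set.

To see that $R$ is itself open, let $f\in R$.
One of the maps $u\colon A\to E$ in (B) satisfies $\Hn(f(u(A)))>0$.
By the area formula, $D(f\circ u)$ has rank $n$ on a subset of $A$ of positive measure.
So one of its $n\times n$ minors is strictly positive, or strictly negative, on a compact $A'\subset A$ of positive measure.
Define $T$ using $A'$, $u$ and the corresponding $\pi$.
Then $\{T\neq0\}$ is an open neighbourhood of $f$ contained in $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abm} G.~Alberti, D.~Bate and A.~Marchese, \emph{On the closability of differential operators}, J. Funct. Anal. (2025).

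\bibitem{afp} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ak} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{structure} D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.

\bibitem{bate} D.~Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020), 1--65; arXiv:1712.07139.

\bibitem{bcw} D.~Bate, M.~Cs\"ornyei and B.~Wilson, \emph{The Besicovitch--Federer projection theorem is false in every infinite-dimensional Banach space}, Israel J. Math. 220 (2017), 175--188.

\bibitem{bl} D.~Bate and S.~Li, \emph{Characterizations of rectifiable metric measure spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 1--37.

\bibitem{bt} D.~Bate and J.~Tak\'a\v{c}, \emph{Typical Lipschitz images of rectifiable metric spaces}, J. Reine Angew. Math. 810 (2024).

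\bibitem{bw} D.~Bate and J.~Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.

\bibitem{cheeger} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{dmm} L.~De Masi and A.~Marchese, \emph{Lipschitz solvability of prescribed Jacobian and divergence for singular measures}, arXiv:2603.28912.

\bibitem{dpr} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{grafakos} L.~Grafakos, \emph{Classical Fourier analysis}, 2nd ed., Springer, 2008.

\bibitem{kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

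\bibitem{mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{takac} J.~Tak\'a\v{c}, \emph{Perturbations of measures and sets having curves in $d$ directions}, arXiv:2604.15887.

\bibitem{weaver} N.~Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
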